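# Dynamical ultrametricity throughout the glass phase of a weakly driven spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertin and Bouchaud found that the trap model, tuned to its critical temperature, has an ultrametric correlation function that decays linearly in the logarithm of time. We derive the corresponding law for spherical spin glasses with continuous replica symmetry breaking, driven by a non-conservative force of amplitude $\epsilon\to0$. It holds at every temperature of the glass phase. The time needed to reach a correlation $c$ is $\exp[(\Phi(c)+o(1))/\epsilon]$, with $\Phi$ given in closed form. We also obtain the leading correction to ultrametricity. The trap law is recovered as $T\to T_c$. The derivation uses no scaling ansatz. It assumes only that the stationary correlation and response are positive, integrable and decreasing, and that the response is convex.

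PACS numbers: 75.10.Nr, 05.70.Ln, 02.50.-r

## 1. Introduction

A glass relaxes on time scales that diverge with its age or, if it is gently stirred, with the inverse of the forcing. Mean-field theory describes this regime only in part. The slow equations are invariant under reparametrizations of time, so they relate correlation and response to each other but not to the clock.

This gap is most serious for models with continuous replica symmetry breaking (RSB). These are expected to have infinitely many time scales, arranged ultrametrically [1,2]. In a steady state this means that, for long times,
$$C(t+t')=\min\big(C(t),C(t')\big).\tag{1}$$
Berthier, Barrat and Kurchan [3] found such a hierarchy by solving driven mean-field equations numerically, and related evidence exists in four dimensions [4]. It is usually summarized by the form [3,5]
$$C(t)\simeq\mathcal C(\log t/\log\tau).\tag{2}$$

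Bertin and Bouchaud [6] derived (2) for the trap model, aging or sheared, with $\mathcal C(\alpha)=1-\alpha$ and a correction $\log2/\log\tau$ to (1). Their solution requires $T=T_c$ exactly, and they argued heuristically that ultrametricity should extend to the whole glass phase. Related rigorous results, for renewal processes [7] and for the random energy model [8], also concern a transition point or line. For a spin glass with continuous RSB, neither $\mathcal C$ nor $\tau$ has to our knowledge been calculated. What are they?

Here we calculate both, for all $0<T<T_c$, together with the correction to (1). An exact sum rule bounds the decay per unit of $\log t$ from above. A random walk representation of the effective temperature bounds it from below. The two bounds coincide.

## 2. The model

Take $N$ spins with $\sum s_i^2=N$, obeying
$$\dot s_i=-\partial_i\mathcal H-\mu s_i+\epsilon f_i(s)+\text{thermal noise at temperature }T .$$
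The energy $\mathcal H$ and the forces $f_i$ are independent centred Gaussian fields. Their covariances are $N\xi(c)$ and $\delta_{ij}\kappa(c)$, where $c=s\cdot s'/N$. Both $\xi$ and $\kappa$ are nonzero polynomials with nonnegative coefficients, with $\xi'(0)=\kappa(0)=0$ and $\xi''(0)>0$. We require
$$\mathcal S(c)=\frac{\xi''''}{\xi''}-\frac32\Big(\frac{\xi'''}{\xi''}\Big)^2>0\quad\text{on }[0,1],\tag{3}$$
which is the usual condition for continuous RSB [9].

Measure time in units of $1/T$ and put
$$g=\xi'/T^2,\quad \eta=\kappa/T^2,\quad D=g+\epsilon^2\eta,\quad \phi=(g')^{-1/2},\quad x=-\phi' .$$
Then $x'=\phi\mathcal S/2>0$. For $T<T_c=\sqrt{\xi''(0)}$, the equation $\phi(q)=1-q$ has a unique root in $(0,1)$, and $\phi(c)>1-c$ for $c>q$. This $q$ is the Edwards–Anderson parameter, and $x$ is Parisi's function.

For $N=\infty$, the stationary response and correlation solve [3,10]
$$\dot R=-\mu R+\int_0^t\Sigma(u)R(t-u)\,du,\qquad R(0)=1,\tag{4}$$
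$$C=2K+K*D(C),\qquad C(0)=1,\tag{5}$$
where $C$ is even, $k=g'(C)$, $\Sigma=kR$ and $K(t)=\int_0^\infty R(u)R(u+|t|)\,du$. They imply $\dot C(0^+)=-1$ and, for $t>0$,
$$\dot C+\mu C=\int_0^\infty R(u)\big[k(u)C(t-u)+D(C(t+u))\big]du.\tag{6}$$

We consider any family of solutions, with $\epsilon\to0$, having the following shape.

**(H)** *On $t>0$, $C$ and $R$ are positive, integrable and non-increasing, and $R$ is convex.*

This hypothesis says nothing about time scales or about the dependence on $\epsilon$. Its status is discussed in Section 7.

## 3. Correlation function

Let $t_\epsilon(c)$ be the time at which $C=c$. Our main result is that, under (H), for every $0<T<T_c$ and $0<c<q$,
$$\boxed{\ \lim_{\epsilon\to0}\epsilon\log t_\epsilon(c)=\Phi(c)=\frac{\pi}{\sqrt{12}}\int_c^q\sqrt{\frac{\xi''(z)\,\mathcal S(z)}{\kappa'(z)}}\,dz .\ }\tag{7}$$
Moreover, the decay around each of these times is logarithmic:
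$$C(v\,t_\epsilon(c))=c-\lambda_\epsilon(c)\,[\log v+o(1)],\qquad \lambda_\epsilon(c)/\epsilon\to1/|\Phi'(c)|.\tag{8}$$
The first relation holds locally uniformly in $c\in(0,q)$ and $v>0$. The second holds in measure in $c$.

Sections 4–6 prove (7) and (8). We use the integrated response $y$ as a clock, and write
$$y(t)=\int_0^tR,\qquad S(t)=\int_0^t\Sigma,\qquad \ell=tR=\frac{dy}{d\log t},\qquad M(t)=\int_0^t\ell .$$
Set $y_\infty=y(\infty)$, $y_q=1-q$ and $y_0=\phi(0)<1$. Let $\bar c(y)$ equal $1-y$ on $[0,y_q]$ and $\phi^{-1}(y)$ on $[y_q,y_0]$.

A time is in the *bulk* if $y(t)$ lies in a fixed compact subinterval of $(y_q,y_0)$. All bulk limits are uniform. When no argument is shown, $x,x',\phi,\eta'$ are evaluated at $\bar c(y)$. The letter $A$ denotes constants independent of $\epsilon$, and $\zeta=\pi^2/6$.

Integrating (5) and using $D(c)\ge g'(0)c$ gives $y_\infty<y_0$. Integrating (4), and taking $t\to0$ in (6), gives
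$$\mu=\frac1{y_\infty}+S(\infty)=1+\int_0^{y_\infty}[G(C)+\epsilon^2\eta(C)]\,dy,\qquad G(c)=g+cg'.\tag{9}$$
Hence $\mu\le A$. We also have $R\ge e^{-\mu t}$, $K\le R$ and $|\dot K|\ge R^2/2$, and $K$ is decreasing and convex on $t>0$.

## 4. The fluctuation-dissipation ratio

Let $\Theta=-\dot C/R$ be the inverse of the fluctuation-dissipation ratio. It is expected to approach $1/x$ [1–3]. We need a precise version of this statement.

### A random walk

By (4), $\hat R-\hat R^*=|\hat R|^2(\hat\Sigma-\hat\Sigma^*-2i\omega)$. With the symmetric kernel $Q(t,s)=K(t-s)-K(t+s)\ge0$, this reads
$$R(t)=\int_0^\infty Q(t,s)\Sigma(s)\,ds+2|\dot K(t)|.\tag{10}$$
We can therefore define a Markov chain on the time axis. It jumps from $t$ with probability $p(t,ds)=Q(t,s)\Sigma(s)\,ds/R(t)$, and goes to an absorbing point $0$ with probability $2|\dot K(t)|/R(t)$. We write $pf(t)$ for the mean of $f$ after one step.

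Differentiating (5) gives
$$\Theta=p\Theta+\epsilon^2p[\gamma\Theta],\qquad \gamma=\eta'(C)/g'(C),\tag{11}$$
with $\Theta=1$ and $\gamma=0$ at the absorbing point. So $\Theta$ is a positive supermartingale.

The survival probability $f$ solves $f=pf$. Multiplying by $\Sigma R$, integrating and using (10) gives $\int\Sigma f|\dot K|=0$. Absorption is thus certain, and
$$\Theta\ge1,\qquad C\le1-y .$$

For $r\le s$, the kernel $Q(s,r)$ increases with $r$. By convexity it lies between once and twice $K(s-r)-K(s)$. The ratio of this last quantity to $r$ increases with $r$, starting from $|\dot K(s)|$. Therefore, for $r\le r'<r''\le s$,
$$p(s,[0,r])\le A\,\frac{1+M(r)}{r'\,[y(r'')-y(r')]}\;p(s,[r',r'']).\tag{12}$$

### A sum rule

Integrating (4) from $0$ to $t$ gives
$$H\equiv1+y(S-\mu)=R(t)+\iint_{a,b<t<a+b}\Sigma(a)R(b)\,da\,db\ \ge\ \ell^2/A.\tag{13}$$
Regard $H$ and $W=H/y$ as functions of $y$. Both vanish at $y_\infty$, and
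$$W'=k-y^{-2},\qquad H'=S+ky-\mu,\qquad H''=2k\Big[1-\Theta\,x(C)\frac{y}{\phi(C)}\Big].\tag{14}$$

Introduce $\Lambda(c)=c+\phi(c)/x(c)$ and $F=G-g'$. One checks that
$$G'=g''\Lambda,\qquad F'=g''(\Lambda-1),\qquad \Lambda'=-\phi x'/x^2<0 .$$
Since $\Lambda(1)>1$, $F$ is increasing. Note also that $\int_0^yF(1-y')\,dy'=y\,g(1-y)$.

For small $\epsilon$ we have $y_\infty>y_q$. Otherwise $c=1-y_\infty\ge q$, and (9) with $C\le1-y$ would give
$$c\le(1-c)^2g(c)+O(\epsilon^2)\le g(c)/g'(c)+O(\epsilon^2),$$
which contradicts the strict convexity of $g$.

For $y\ge y_q$ we have $g'(\bar c)=y^{-2}$, so
$$G(\bar c)-G(C)=-\Lambda(\bar c)W'+B,\qquad B=\int_C^{\bar c}g''(c)[\Lambda(c)-\Lambda(\bar c)]\,dc\ge0 .$$
Integrate by parts, and use $\int_y^{y_0}G(\bar c)\,dy'=\bar c/y-yg(\bar c)$. With the measure
$$dm=x'x^{-3}dy=d(1/x),$$
the result is
$$\frac{\bar c}{y}-yg(\bar c)-\int_y^{y_\infty}G(C)\,dy'=\Lambda(\bar c)W(y)+\mathcal E(y),\tag{15}$$
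$$\mathcal E(y)=\int_y^{y_\infty}(B\,dy'+H\,dm)+\int_{y_\infty}^{y_0}G(\bar c)\,dy' .$$
Now insert $\mu=1/y_q+S(y_q)-W(y_q)$ in (9), and use (15) at $y_q$. This yields the exact sum rule
$$\epsilon^2\int_0^{y_\infty}\eta(C)\,dy=\int_0^{y_q}[F(1-y)-F(C)]\,dy+[\Lambda(q)-1]W(y_q)+\mathcal E(y_q).\tag{16}$$

Every term on the right is nonnegative, so each is $O(\epsilon^2)$. The integrands $B$ and $F(1-y)-F(C)$ vanish only at $C=\bar c$, and $C$ is monotone. Hence
$$y_\infty\to y_0,\qquad \sup_t|C-\bar c(y)|\to0,\qquad \int_{y_q}^{y_\infty}H\,dy\le A\epsilon^2.\tag{17}$$
As $H'$ is bounded, $H$ and $\ell$ tend to zero uniformly for $y\ge y_q$. Two bulk times with distinct fixed values of $y$ therefore have a diverging ratio. Summing (12) over the steps of the chain, with $M(r)\le r$, gives the following entrance property.

**(E)** *Start the chain anywhere above a bulk time $t$, and stop it when it enters $[0,t]$. With probability $1-o(1)$, it lands where $y=y(t)-o(1)$.*

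### A pointwise bound

We now show that, in the bulk,
$$\Theta\ge1/x-o(1).\tag{18}$$
Fix $y_a<y_b$ in $(y_q,y_0)$, and a number $\sigma>0$ smaller than $1/x$ on $[y_a,y_b]$. Since $\Theta k\,dy=-dg(C)$, (17) shows that $\int_{y_a}^y(\Theta-\sigma)k\,dy'$ converges uniformly to a strictly increasing function. Its maximizer $\bar y$ on $[y_a,y_b]$ thus tends to $y_b$. As in Riesz's rising sun lemma,
$$\int_y^{\bar y}(\Theta-\sigma)k\,dy'\ge0\quad\text{for all }y\in[y_a,\bar y].$$

Start the chain above $\bar y$ and stop it on entering $\{y\le\bar y\}$. Because $Q(s,r)$ increases with $r\le s$, the landing density with respect to $k\,dy$ is increasing. On $[y_a,\bar y]$ it is therefore a positive mixture of indicators of intervals $[y,\bar y]$. Together with (E), this shows that the mean of $\Theta$ at landing is at least $\sigma-o(1)$.

By (11), the same bound holds at the starting point. Finitely many choices of $y_a,y_b$ give (18). Since $\int\Theta\,dy\to\int dy/x$ on bulk intervals, it also follows that $\Theta\to1/x$ in $L^1(dy)$ there.

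## 5. Dynamical ultrametricity

We first need a rough regularity bound. Fix $y_+<y_0$. There is $\theta>0$ such that, for $t\ge1$, $y(t)\le y_+$ and $1/t\le\delta\le1$,
$$1+M(\delta t)\le A\delta^\theta\,t\ell(t),\qquad R(t/2)\le AR(t),\qquad \ell^2/A\le H\le A\ell^2.\tag{19}$$

To prove this, note that $H''\le A$, so that
$$0\le H(y\pm d)\le H\pm dH'+Ad^2 .$$
Taking $d=\sqrt H/A$ gives Glaeser's inequality $|H'|\le A\sqrt H$, for $y(1)\le y\le(y_++y_0)/2$. Also, (13) and the monotonicity of $R$ give, for $t\ge1$,
$$R(t)M(t)/A\le H(t)\le A\,R(t/2)M(t).$$

Let $z=t^2R/M=d\log M/d\log t$. Take $L\ge2$, and suppose that $z(t)=z_0$ with $L^2z_0$ small. Then
$$y(2Lt)-y(t)\le2L\ell(t)\le AL\sqrt{z_0H(t)},$$
so $H(2Lt)\ge H(t)/2$. Moreover $M(2Lt)\le(1+2L^2z_0)M(t)\le2M(t)$. The bounds on $H$ then imply $R(Lt)\ge R(t)/A$, and hence
$$z(s)\ge(s/t)^2z_0/A\quad\text{on }[t,Lt],$$
with $A$ independent of $L$.

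Choose $L^2>A$, and then a small constant $z_0<z(1)$. Every excursion of $z$ below $z_0$ that starts at $t$ ends before $Lt$, and stays above $z_0/A$. Thus $z\ge\theta>0$. This gives (19), because $M(1)\ge1/A$ and $M(t)\ge t^2R(t/2)/8$.

In the bulk we can do better. By (14) and (18), $H''\le o(1)$. Taking $d=L\sqrt H$ with $L$ arbitrarily large gives $H'=o(\sqrt H)$, that is, $d\log H/d\log t\to0$. We deduce that, locally uniformly in $v$,
$$\ell(vt)\sim\ell(t),\qquad H\sim\zeta k\ell^2.\tag{20}$$

Indeed, consider the functions $v\mapsto\ell(vt)\sqrt{k(t)/H(t)}$ along any sequence of bulk times. By (19) and convexity, a subsequence converges to a function $l$ that is bounded above and below and is Lipschitz in $\log v$.

We pass to the limit in (13). The region $\min(a,b)<\delta t$ contributes $O(\delta^\theta H)$. The term $R$ is $o(H)$, because $M\to\infty$. Hence
$$\iint_{a,b<1<a+b}l(va)\,l(vb)\,\frac{da\,db}{ab}=1\quad\text{for all }v>0 .$$
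Differentiating in $v$ gives
$$\int_0^1l(va)\,\big[l(v)-l(v(1-a))\big]\frac{da}{a}=0 .$$

Choose $v_n$ with $l(v_n)\to\sup l$. A limit of $l(v_n\,\cdot)$ solves the same two equations and has its maximum at $v=1$. The second equation makes it constant on $(0,1]$. The first then gives $\zeta(\sup l)^2=1$, since $-\int_0^1\log(1-a)\,da/a=\zeta$. The same argument applies to $\inf l$, which proves (20). The constant $\zeta$ has the same origin as in logarithmic solutions of equilibrium mode-coupling theory [11].

By (14), $g'(C)-y^{-2}=W'=o(\ell)$, so $C=\bar c(y)+o(\ell)$. Together with (20), this proves the first part of (8), with $\lambda=\ell/x$.

We shall also need a bound valid for bulk $t$ and *all* $v>0$:
$$\ell(vt)+|C(vt)-C(t)|\le A\,\ell(t)\max(v,1/v)^{1/4}.\tag{21}$$
While $vt$ stays in a slightly larger bulk interval, this follows from $|d\log H/d\log t|\le1/2$, and the same bound holds for $|y(vt)-y(t)|$. The right side is therefore of order one by the time $vt$ leaves that interval, after which (21) is trivial.

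Now put $C_1=C(t)$, $C_2=C(t')$ and $C_3=C(t+t')$, with $t'\le t$ and $t$ in the bulk. The first part of (8) and the monotonicity of $C$ give, uniformly in $t'$,
$$C_3=-\lambda\log\big(e^{-C_1/\lambda}+e^{-C_2/\lambda}\big)+o(\lambda).\tag{22}$$
This is the ultrametric relation (1), with its corner rounded over a width $\lambda\to0$.

## 6. Finite forcing analysis

It remains to find how $\lambda$ depends on the drive. Put $h=\eta'\phi x^2/x'$. For every interval $J=[y_a,y_b]\subset(y_q,y_0)$, we show that
$$\limsup\int_J\frac{H}{\epsilon^2h}\,dm\le m(J),\tag{23}$$
$$\limsup\int_J\frac{\epsilon^2h}{H}\,dm\le m(J),\tag{24}$$
$$\epsilon^2\int_{y(1)}^{y_b}\frac{dy}{\ell^2}\le A.\tag{25}$$

### The decay is not faster: proof of (23)

Write $c=C(t)$ and $t\vee u=\max(t,u)$. Equation (6) becomes
$$\dot C+\mu c=cS+yD(c)+\int_y^{y_\infty}[G(C)+\epsilon^2\eta(C)]\,dy'+Y,$$
$$Y=\int_0^\infty R(u)\big\{k(u)[C(t-u)-C(t\vee u)]+D(C(t+u))-D(C(t\vee u))\big\}du .$$
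For bulk $t$, set $u=vt$. By (20) and the first part of (8), the leading contribution to $Y$ is
$$-\frac{k\ell^2}{x}\int_0^\infty\log\frac{|1-v^2|}{(1\vee v)^2}\,\frac{dv}{v}=\frac{\zeta k\ell^2}{x}\sim\frac Hx .$$

Three regions need control.

- Near $v=1$, (21) provides an integrable bound.
- For $u_0\ge2t$, the range $[u_0,2u_0]$ contributes at most $AtR(u_0)[C(u_0/2)-C(4u_0)]$. By (21) this is at most $A\ell^2(t/u_0)^{1/2}$, which is summable over dyadic $u_0$.
- For $u<\delta t$, average over $t\in[s,2s]$. The mean of $C(t-u)-C(t+u)$ is at most $A\ell u/s$. By (19), this range contributes $O(\delta^\theta\ell^2)$ on average.

The mean of $|\dot C|$ on $[s,2s]$ is $O(\ell/s)=o(\ell^2)$. Every bulk interval $[s,2s]$ thus contains a time at which $Y-\dot C=H/x+o(H)$.

At such a time, substitute $\mu-S=1/y-W$. The function $c/y-yg(c)$ is stationary at $c=\bar c$, so replacing $c$ by $\bar c$ in it costs $o(H)$. Also $cW+H/x=\Lambda(\bar c)W+o(H)$, which cancels the term $\Lambda W$ of (15). We are left with
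$$\mathcal E(y)=\epsilon^2\Big[y\eta(c)+\int_y^{y_\infty}\eta(C)\,dy'\Big]+o(H)=\epsilon^2\int_y^{y_0}h\,dm+o(\epsilon^2+H).$$

By (17) and (20), any fixed bulk interval of $y$ contains such a time with $H\le A\epsilon^2$. Take one just to the left of $J$ and one just to the right, and subtract. Since $B\ge0$,
$$\limsup\epsilon^{-2}\int_JH\,dm\le\int_Jh\,dm .$$
Subdividing $J$ into pieces on which $h$ is nearly constant gives (23).

### The decay is not slower: proof of (24) and (25)

By (11), each step of the chain adds an amount of order $\epsilon^2$ to $\Theta$. If $\ell$ were too small, the chain would need too many steps to descend, and $\Theta$ would exceed $1/x$.

Fix $y_b<y_*<y_+<y_0$, and let $t_a,t_b,t_*,t_+$ be the times at which $y=y_a,y_b,y_*,y_+$. For $1\le t\le t_+$, $r\le t/2$ and $\delta\le1/2$,
$$p(t,[0,r])\le A\frac{1+M(r)}t,\qquad \int_{t-\delta t}^t(t-s)\,p(t,ds)\le AM(\delta t),$$
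$$p(t,[2t,\infty))\le A\ell(t),\qquad p(t,[t/2,t])\ge1/A.\tag{26}$$
These follow from (19) and, respectively, from:

- $Q(t,s)\le2s|\dot K(t/2)|$ for $s\le t/2$, with $|\dot K(t/2)|\le AR(t)/t$;
- $Q(t,s)\le R(t-s)$ for $s\le t$;
- $\int_{2t}^\infty Q(t,s)\,ds\le2tK(t)$;
- $\int_{t/2}^tQ(t,s)\,ds\ge\int_0^{1/2}[K(a)-K(1)]\,da$.

Take a bounded function $f(y)\ge0$ that vanishes above $y_b$. Define $\psi=0$ for $t\le1$, and otherwise
$$\psi(t)=\epsilon^2\int_1^t\frac{f(y(r))}{r\ell(r)}\,dr=\epsilon^2\int_{y(1)}^{y(t)}\frac{f\,dy}{\ell^2}.$$
By (11), $\Theta-\psi$ is a supermartingale, bounded below, wherever
$$\psi-p\psi\le\epsilon^2p[\gamma\Theta].\tag{27}$$
Discarding upward jumps gives
$$\psi(t)-p\psi(t)\le\epsilon^2\int_1^t\frac{f(y(r))}{r\ell(r)}\,p(t,[0,r])\,dr.\tag{28}$$

For $t\ge t_+$, (12) and (19) bound the right side by $A\epsilon^2(t_b/t_*)\,p(t,[t_*,t_+])\sup f$. Since $t_b/t_*\to0$, (27) holds there.

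For $1<t\le t_+$, split the integral in (28) at $t/2$. By (19) and (26), it is at most $A\epsilon^2\sup f$, whereas $p[\gamma\Theta]\ge1/A$. So (27) holds everywhere if $f$ is a small constant on $[0,y_b]$. Stopping the chain in $[0,1]$ gives $\Theta(t)\ge\psi(t_b)$ for $t\ge t_b$. As $\int\Theta\,dy=1$, we obtain $\psi(t_b)\le A$, which is (25).

For (24) we need the exact drift. We have
$$y(\delta t)R(t+\delta t)\le K(t)\le y(t/\delta)R(t)+R(t/\delta),$$
so (20) gives $K\sim yR$ in the bulk. On compact sets of $v\ne1$, the jump law of $v=s/t$ is therefore
$$\frac{\ell}{\phi}\Big[\frac1{|1-v|}-\frac1{1+v}+o(1)\Big]\frac{dv}v .$$
The drift of $\log t$ involves
$$\int_0^\infty\Big[\frac1{|1-v|}-\frac1{1+v}\Big]\log v\,\frac{dv}v=-\frac{\pi^2}4+\frac{\pi^2}{12}=-\zeta .$$

Let $f$ be continuous and supported in $J$. Then $\psi(vt)-\psi(t)=(\epsilon^2/\ell)[f\log v+o(1)]$. By (19), (20) and (26), jumps with $1-\delta<v<1$ contribute $O(\epsilon^2\delta^\theta)$ to $\psi-p\psi$, and those with $v<\delta$ contribute $O(\epsilon^2\delta\log(1/\delta))$. Any omitted upward jumps only lower it. Hence, on $[t_a,t_+]$,
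$$\psi-p\psi\le\epsilon^2[\zeta f/\phi+o(1)].$$
On the other hand, (18) and (26) give $p[\gamma\Theta]\ge\eta'\phi^2/x-o(1)$. So (27) holds for all $t>t_a$ and small $\epsilon$, provided that $f$ stays strictly below
$$f_*=\eta'\phi^3/(\zeta x).$$

Stop the chain on entering $[0,t_a]$. By (E) and (18),
$$\Theta(t)\ge1/x(\bar c(y_a))+\psi(t_b)-o(1)\quad\text{for }t\ge t_b .$$
Average over a short interval of $y$ above $y_b$, where $\Theta\to1/x$ in $L^1$. This gives $\limsup\psi(t_b)\le m(J)$. By (20), $f_*\,dy/\ell^2\sim(h/H)\,dm$. Letting $f$ increase to $f_*$ proves (24) for intervals inside $J$, with $m(J)$ on the right. Since $J$ is arbitrary, (24) follows.

### Matching the two bounds

Let $Z=H/(\epsilon^2h)$. Adding (23) and (24) gives
$$\int_J(Z^{1/2}-Z^{-1/2})^2\,dm\to0,$$
so $Z^{-1/2}\to1$ in $L^2(J)$. By (20),
$$\frac{\epsilon}{\lambda}=\frac{\epsilon x}{\ell}\to\sqrt{\frac{\zeta x'}{\eta'\phi^3}}=\frac{\pi}{\sqrt{12}}\sqrt{\frac{\xi''\mathcal S}{\kappa'}}\quad\text{in }L^2(J).\tag{29}$$
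Since $|dC|=\Theta\,dy$ and $\Theta$ converges in $L^1$, this completes the proof of (8).

Finally, $\log t=\int_{y(1)}^{y(t)}dy/\ell$. We split this integral into three parts.

- For $y\le y_q-\delta$, (14) and $C\le1-y$ give $W\ge\int_{y_q-\delta}^{y_q}[y^{-2}-g'(1-y)]\,dy>0$. By (19), this part stays bounded as $\epsilon\to0$.
- The range $|y-y_q|\le\delta$ contributes at most $A\sqrt\delta/\epsilon$, by (25) and the Cauchy–Schwarz inequality.
- The rest is given by (29), with $dy=x\,|d\bar c|$.

Letting $\epsilon\to0$ and then $\delta\to0$ proves (7).

## 7. The trap law and discussion

Suppose that the drive has a two-body part, so that $\kappa'(0)>0$, and put $\tau=\exp[\Phi(0)/\epsilon]$. Then (7) establishes the scaling form (2), with
$$\mathcal C(\alpha)=\Phi^{-1}\big(\alpha\,\Phi(0)\big)\quad(0<\alpha<1),\qquad \mathcal C(\alpha)=0\quad(\alpha\ge1).$$
The weight of the time sector $\tau^\alpha$ is $|\mathcal C'(\alpha)|$. It is the steady-state analogue of the density left undetermined in the discussion of spin glasses in [6].

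By (8) and (22), the largest violation of (1) at a given level of correlation is
$$C(t)-C(2t)\simeq|\mathcal C'(\alpha)|\,\frac{\log2}{\log\tau},$$
outside a set of levels of vanishing measure. It is logarithmically small in the relaxation time, but linear in the drive.

Temperature enters (7) only through $q$. As $T\to T_c$, $q\to0$ and the integrand becomes constant, so that
$$\mathcal C(\alpha)/q\to1-\alpha .$$
The scaling function of the critical trap model, with its correction $\log2/\log\tau$, is thus the limit of our solution at the transition, for every model in this class. At lower temperatures the logarithmic scaling survives, but $\mathcal C$ is in general curved.

For example, take $\xi=c^2/2+ac^4/12$ with $0<a<1/2$, and $\kappa=c$. Then $T_c=1$ and
$$\Phi(c)=\pi\sqrt{\frac a6}\int_c^q\sqrt{\frac{1-2az^2}{1+az^2}}\,dz .$$
Near the transition, $\log\tau\simeq\pi\sqrt{a/6}\,(1-T)/\epsilon$. The essential singularity disappears at $a=0$, consistently with the power-law relaxation time of the asymmetric quadratic model [12].

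Three limitations remain.

- We have not proved that solutions satisfying (H) exist. The shape is natural: equilibrium mode-coupling solutions are completely monotone [13], and so is $R$ for quadratic $\xi$ at any drive. Convexity can also be weakened, since the argument only needs $|\dot R(s)|\le A|\dot R(s')|$ for $s'\le s$.
- We give no rate of convergence in (7), and have made no numerical comparison. Exponents fitted to $\log\tau$ at moderate $\epsilon$ may differ from the asymptotic value $1$.
- The results concern the driven steady state. They do not determine the time scales of free aging after a quench.
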